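\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Orthogonal coordinates on hyperbolic space\\ and the instability of Hilbert's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An isometric immersion of hyperbolic space $H^n$ into $E^{2n-1}$ amounts to a
global orthogonal coordinate system whose Lam\'e coefficients satisfy
$\sum v_i^2=1$. Immersions with flat normal bundle in higher codimension lead to
$\sum v_i^2\le 1$. We construct, for every $n\ge 2$ and every $\varepsilon>0$,
smooth global orthogonal coordinates on $H^n$ with $1-\varepsilon<\sum v_i^2<1$.
Thus the inequality is no obstruction in any dimension, and the intrinsic form of
Hilbert's theorem does not survive an arbitrarily small uniform error. In
particular, there are conformal metrics on $H^n$, arbitrarily close to the
hyperbolic one in the bi-Lipschitz sense, which carry smooth global Chebyshev
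nets. The exact equation for $n\ge3$ is not decided here.
\end{abstract}

\section{Introduction}

In 1901 Hilbert \cite{Hil} proved that the hyperbolic plane has no smooth
isometric immersion into $E^3$. The asymptotic lines of such a surface would form
a global Chebyshev net. By the formula of Hazzidakis \cite{Haz}, every
quadrilateral of this net would have area less than $2\pi$, which is absurd.

Cartan \cite{Car} showed that $2n-1$ is the least dimension of a Euclidean space
into which $H^n$ immerses locally. Moore \cite{Moo} conjectured that no global
immersion $H^n\to E^{2n-1}$ exists. He proved that the parameters of its lines of
curvature would give a diffeomorphism $(x_0,\dots,x_{n-1}):H^n\to{\mathbb R}^n$
in which the metric is
$$
g=\sum_i v_i^2\,dx_i^2,\qquad v_i>0,
\eqno(1.1)
$$
with
$$
\sum_i v_i^2=1.
\eqno(1.2)
$$
The commuting vector fields $\sum\pm\partial/\partial x_i$ then have unit length,
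so they form a Chebyshev net. Conversely, coordinates (1.1), (1.2) determine an
immersion. They are governed by the generalized sine-Gordon equation
\cite{Ami}, \cite{TT}, \cite{BT}.

The same question can be asked for immersions with flat normal bundle in any
codimension; see Brander \cite{Bra} and Dajczer, Onti and Vlachos \cite{DOV}.
Global coordinates (1.1) exist in this case too, with (1.2) replaced by
$$
\sum_i v_i^2\le1.
\eqno(1.3)
$$

Xavier \cite{Xav} and Nikolayevsky \cite{Nik} obtained non-immersion theorems for
complete hyperbolic manifolds which are not simply connected. For $H^n$ itself,
the coordinates (1.1) were used in \cite{DOV} to prove that the second
fundamental form of an immersion with flat normal bundle must grow exponentially.
Moore returned to his conjecture in the preprint \cite{Moo2}, on which nothing
below depends. Guimar\~aes \cite{Gui} has constructed isometric immersions
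$H^n\to E^{2n}$ with bounded second fundamental form.

These results leave two intrinsic questions, to which we have found no answer in
the literature. Does $H^n$ admit global orthogonal coordinates satisfying (1.3)?
A negative answer would exclude immersions with flat normal bundle in all
codimensions at once. If such coordinates exist, how close can $\sum v_i^2$ be to
a constant? We answer both questions, for all metrics of the form
$$
g=dt^2+\sum_{j=1}^{n-1}a_j(t)^2\,d\xi_j^2,\qquad
(t,\xi_1,\dots,\xi_{n-1})\in{\mathbb R}^n,
\eqno(1.4)
$$
with smooth positive $a_j$. Hyperbolic space corresponds to $a_j=e^t$.

\medskip
{\bf Theorem 1.} {\it Let $g$ be a metric (1.4), $n\ge2$, and let
$\varepsilon(t)$ be a positive continuous function. There is a $C^\infty$
diffeomorphism $(x_0,\dots,x_{n-1})$ onto ${\mathbb R}^n$ in which $g$ takes the
form (1.1) with}
$$
\Big|\sum_i v_i^2-1\Big|<\varepsilon(t).
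$$

The metric is unchanged and the coordinates are exactly orthogonal; only (1.2) is
approximate. By Hilbert's theorem the error cannot be removed for $H^2$. We stress
that Theorem 1 settles neither Moore's conjecture nor the immersion problem of
\cite{Bra}, \cite{DOV}.

In sect. 2 we show how to make a net on a strip orthogonal while nearly preserving
one of its diagonal vector fields. The tool is a corrugation in the spirit of Nash
\cite{Nash}, Kuiper \cite{Kui} and Gromov \cite{Gro}, applied to the coordinates.
In sect. 3 we use it to pack coordinate lines as densely as we wish. Theorem 1 is
proved in sect. 4 by treating one horizontal direction at a time in consecutive
slabs, an arrangement which Guimar\~aes \cite{Gui} uses for his immersions. In
sect. 5 we draw the consequences for Chebyshev nets.

\section{Orthogonalization of a net}

Consider the strip $S=\{x\in{\mathbb R},\ 0\le y\le T\}$ with a smooth Riemannian
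metric
$$
h=E\,dx^2+2F\,dx\,dy+G\,dy^2 .
$$
We put
$$
\partial=\partial_x+\partial_y,\qquad w=x-y,\qquad
R=|\partial|^2=E+2F+G,\qquad D=EG-F^2 .
$$
Then $\partial w=0$ and
$$
(E+F)(G+F)=D+RF.
\eqno(2.1)
$$

{\bf Lemma 1.} {\it Suppose that $F=\sigma^2$, where $\sigma$ is smooth and
vanishes for $y\le c$ and for $y\ge T-c$, with some $c>0$. For every
$\delta\in(0,1)$ there is a diffeomorphism $(X,Y):S\to S$ such that

(a) $X=x,\ Y=y$ for $y\le c$, and $X=k(x),\ Y=y$ for $y\ge T-c$;

(b) $h=A^2dX^2+B^2dY^2$ with positive functions $A,B$;

(c) $|\partial X-1|<\delta$ and $|\partial Y-1|<\delta$.

In particular, $|k'-1|<\delta$ and}
$$
\frac{R}{(1+\delta)^2}\le A^2+B^2\le\frac{R}{(1-\delta)^2}.
\eqno(2.2)
$$

{\bf Proof.} The last assertions follow from (a)--(c), because
$R=A^2(\partial X)^2+B^2(\partial Y)^2$. We construct $X,Y$ in three steps.

\smallskip
1. {\it A loop of orthogonal coframes.} The scalar products of covectors are
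$$
\langle dx,dy\rangle=-\frac FD,\quad
\langle dx,dw\rangle=\frac{G+F}D,\quad
\langle dy,dw\rangle=-\frac{E+F}D,\quad
\langle dw,dw\rangle=\frac RD .
$$
For real $p,q$ write $P=G+F+Rp$ and $Q=E+F+Rq$. By (2.1),
$$
\langle dx+p\,dw,\ dy-q\,dw\rangle=\frac{D-PQ}{RD},\qquad
\langle dw,\ dy-q\,dw\rangle=-\frac QD .
\eqno(2.3)
$$
The function
$$
s=\frac{\sigma\sqrt{R(2D+RF)}}{D+RF}
$$
is smooth and satisfies $1-s^2=D^2/(D+RF)^2>0$. Define $p,q$ as functions of
$x,y$ and an angle $\tau$ by
$$
Q=(E+F)(1+s\cos\tau),\qquad P=\frac DQ .
\eqno(2.4)
$$
Then $Q>0$, and the first product in (2.3) vanishes.

Clearly $q$ has mean value zero with respect to $\tau$. The mean value of
$(1+s\cos\tau)^{-1}$ is $(1-s^2)^{-1/2}$, so the mean value of $P$ is
$$
\frac{D+RF}{E+F}=G+F .
$$
Hence $p$ has mean value zero too. Let $\phi(x,y,\tau)$ and $\psi(x,y,\tau)$ be
the primitives of $p$ and $q$ in $\tau$ which vanish at $\tau=0$. They are smooth
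and $2\pi$-periodic. Where $\sigma=0$ we have $Q=E$ and $P=G$, so that
$\phi=\psi=0$ there.

\smallskip
2. {\it Corrugation.} Let $\mu(w)$ be a smooth positive function, to be chosen,
and let $\theta(w)$ be a primitive of $1/\mu$. Set
$$
U=x+\mu(w)\,\phi(x,y,\theta(w)),\qquad
Y=y-\mu(w)\,\psi(x,y,\theta(w)).
\eqno(2.5)
$$
By a {\it remainder} we mean a polynomial in $\mu,\mu'$ without constant term,
whose coefficients are smooth functions of $(x,y,\theta)$, periodic in $\theta$
and independent of the choice of $\mu$. Since $\partial$ annihilates
$\mu,\mu'$ and $\theta$, it takes remainders to remainders.

The components of $dU-(dx+p\,dw)$ and $dY-(dy-q\,dw)$ are remainders. By (2.3)
and (2.4), so are
$$
\langle dU,dY\rangle,\qquad \langle dw,dY\rangle+\frac QD,\qquad
\partial U-1,\qquad\partial Y-1,\qquad U-x .
$$
Fix $\eta\in(0,\frac12]$. We claim that for a suitable $\mu$ we have
$\langle dw,dY\rangle<0$ on $S$, and the function
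$$
e=-\frac{\langle dU,dY\rangle}{\langle dw,dY\rangle}
$$
satisfies
$$
|e|,\ |\partial e|,\ |\partial U-1|,\ |\partial Y-1|,\ |U-x|\ \le\ \eta
\eqno(2.6)
$$
on all of $S$. Indeed, for each integer $l$ the parallelogram
$S\cap\{l\le w\le l+1\}$ is compact. On it $Q/D$ has a positive lower bound and
$\partial(Q/D)$ is bounded, uniformly in $\theta$. So the required inequalities
hold there as soon as $\mu+|\mu'|\le m_l$ on $[l,l+1]$, for some $m_l>0$. To meet
all these conditions take $\mu(w)=\sum_l c_l\,\rho(w-l)$ with sufficiently small
$c_l>0$, where $\rho\ge0$ is smooth, compactly supported and positive on $[0,1]$.

\smallskip
3. {\it Exact orthogonality.} We keep $Y$ and replace $U$ by a first integral of
the vector field
$$
Z=-\frac{\nabla Y}{\langle dw,dY\rangle},\qquad
Zw=-1,\quad ZU=e,\quad ZY>0 .
$$
For $y\le c$ and for $y\ge T-c$ we have $U=x$, $Y=y$, $Z=\partial_y$ and $e=0$. We
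extend $U,Y,Z,e$ to the whole plane by these formulae.

By (2.6), $(w,U)$ is a global coordinate system on the plane. In it
$Z=-\partial_w+e\,\partial_U$, where $|e|\le\eta$ and $|e_U|\le2\eta$. Thus $Z$ is
complete. Along a trajectory the function $U-w$ grows at the rate
$1+e\ge\frac12$, and it differs from $y$ by at most $\frac12$. Hence $y$ runs from
$-\infty$ to $+\infty$, and the time spent in $S$ is at most $2(T+1)$. Each
trajectory crosses the line $y=0$ exactly once, since $Z=\partial_y$ on this line.

Let $X$ be the value of $x$ at the crossing point. It is a smooth first integral
of $Z$, equal to $U$ for $y\le0$. The variational equation gives, at fixed $w$,
$$
X_U=\exp\Big(-\int e_U\Big),\qquad |\ln X_U|\le4\eta(T+1),
$$
the integral being taken over the past of the trajectory. Since
$\partial X=X_U\,\partial U$, property (c) holds if $\eta$ is small enough.

The differentials $dX$ and $dY$ do not vanish, and they are orthogonal because
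$ZX=0$. The function $X$ labels the trajectories bijectively, and $Y$ increases
from $-\infty$ to $+\infty$ along each of them. So $(X,Y)$ is a diffeomorphism of
the plane. It preserves $S$, because $\partial Y>0$ and $Y=y$ on the boundary of
$S$. This proves (b). Property (a) follows from $Z=\partial_y$ near the
boundary. \hfill$\Box$

\medskip
{\bf Remark.} No control of the derivatives transversal to $\partial$ is needed.
Once the net is exactly orthogonal, (2.2) follows from the two derivatives in (c)
alone.

\section{Compression of coordinate lines}

In hyperbolic space the vertical lines $\xi=const$ diverge exponentially. To keep
the Lam\'e coefficients bounded, we have to bring in new coordinate lines from
infinity again and again.

Denote by ${\cal F}$ the class of smooth diffeomorphisms
$f:{\mathbb R}\to{\mathbb R}$ with $f'>0$ and $f'(x)\to0$ as $|x|\to\infty$. It
contains the positive multiples of ${\rm arsinh}\,x$.

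\medskip
{\bf Lemma 2.} {\it Consider the strip $m\le t\le m+1$ with the metric
$h=dt^2+a(t)^2d\xi^2$. Let $0<\delta\le\frac1{10}$, and let $f\in{\cal F}$ satisfy
$a(t)f'(x)\le\delta$ for all $x$ and all $t\in[m,m+1]$. For every $\gamma>0$ there
are a number $T\ge1$, a function $\hat f\in{\cal F}$ with $\hat f'\le\gamma$, and
a diffeomorphism $(X,Y)$ of the strip onto ${\mathbb R}\times[0,T]$ such that
$$
h=A^2dX^2+B^2dY^2,\qquad |A^2+B^2-1|\le8\delta,
\eqno(3.1)
$$
and}
$$
\begin{array}{lll}
\xi=f(X), & Y=t-m & \mbox{\it for $t$ close to $m$},\\[1mm]
\xi=\hat f(X), & Y=T+t-m-1 & \mbox{\it for $t$ close to $m+1$}.
\end{array}
\eqno(3.2)
$$

{\bf Proof.} Decreasing $\gamma$, we may assume that $a\gamma\le\delta$ on
$[m,m+1]$.

First we choose $f_1\in{\cal F}$ which coincides with $f$ outside a compact set
and satisfies $f_1'\le\gamma/2$. Take a smooth compactly supported function
$\kappa$, $0\le\kappa\le1$, equal to $1$ wherever $f'\ge\gamma/4$. Take a smooth
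compactly supported function $b$, $0\le b\le\gamma/4$, which is positive on the
support of $\kappa$ and has $\int b=\int\kappa f'$. Then let $f_1$ be the
primitive of $(1-\kappa)f'+b$ which agrees with $f$ near $-\infty$.

Next we choose a curve which crosses the strip very slowly. Let $\lambda<1$ be
close to $1$. Let $\beta(t)$ be a smooth function with $0\le\beta\le\lambda$,
vanishing near $m$ and $m+1$ and equal to $\lambda$ on the middle third of the
interval. Define $y(t)$ and $\zeta(t)$ by
$$
\frac{dy}{dt}=\frac1{\sqrt{1-\beta^4}},\qquad
a\,\frac{d\zeta}{dy}=\beta^2,\qquad y(m)=\zeta(m)=0 .
$$
Thus $y$ is the arclength on the curve $\xi=\zeta$. Put $T=y(m+1)\ge1$ and regard
$t,\zeta,\beta,a$ as functions of $y\in[0,T]$. The middle third corresponds to an
interval $J$ of length $\frac13(1-\lambda^4)^{-1/2}$, which is as long as we
please. Since $f_1-f$ is bounded, we can fix $\lambda$ with $\lambda^2\ge\frac12$
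and a smooth function $\chi(y)$, increasing from $0$ to $1$, such that $\chi'$ is
supported in the interior of $J$ and
$$
a\,\chi'\,|f_1-f|\le\delta .
$$

Now parametrize the strip by $(x,y)\in{\mathbb R}\times[0,T]$:
$$
t=t(y),\qquad \xi=\zeta(y)+H(x,y),\qquad H=(1-\chi(y))f(x)+\chi(y)f_1(x).
\eqno(3.3)
$$
This is a diffeomorphism, with $0<aH_x\le\delta$ and $|aH_y|\le\delta$. In the
orthonormal frame $\partial_t,\ a^{-1}\partial_\xi$ the coordinate fields are
$$
\partial_x=(0,\ aH_x),\qquad
\partial_y=\big(\sqrt{1-\beta^4},\ \beta^2+aH_y\big).
$$
Therefore
$$
|\sqrt R-1|\le2\delta,\qquad F=aH_x(\beta^2+aH_y).
\eqno(3.4)
$$
The quotient $aH_y/\beta^2$, taken to be zero outside $J$, is smooth and at most
$\frac15$ in absolute value. So $F=\sigma^2$ with the smooth function
$$
\sigma=\beta\sqrt{aH_x\,(1+aH_y/\beta^2)},
$$
which vanishes for $y$ close to $0$ or $T$.

Apply Lemma 1 with the given $\delta$. By (2.2) and (3.4),
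$$
1-8\delta\le\Big(\frac{1-2\delta}{1+\delta}\Big)^2\le A^2+B^2
\le\Big(\frac{1+2\delta}{1-\delta}\Big)^2\le1+8\delta ,
$$
which is (3.1). Conditions (3.2) hold with $\hat f=\zeta(T)+f_1\circ k^{-1}$.
Since $|k'-1|<\delta$, we have $\hat f\in{\cal F}$ and $\hat f'\le\gamma$.
\hfill$\Box$

\medskip
{\bf Remark.} The lines $x=const$ of (3.3) slide almost horizontally for a long
time, all with nearly unit speed. Small differences between their speeds add up to
the required compression. The resulting net is far from orthogonal, but $F$ has
the sign which Lemma 1 requires.

\section{Construction of the coordinates}

{\bf Proof of Theorem 1.} For each integer $m$ choose
$\delta_m\in(0,\frac1{10}]$ such that
$$
8\delta_m+n\delta_m^2<\varepsilon(t)\qquad\mbox{for } m\le t\le m+1 .
\eqno(4.1)
$$
We call a function $f_j\in{\cal F}$ {\it admissible for the slab} $m\le t\le m+1$
if $a_j(t)f_j'(x)\le\delta_m$ for all $x$ and all $t$ in this interval.
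Admissibility for finitely many given slabs holds as soon as $\sup f_j'$ is small
enough.

Start with $f_1,\dots,f_{n-1}\in{\cal F}$ admissible for all slabs with
$|m|\le n$. For $t$ close to $0$ the coordinates will be $x_0=t$ and
$x_j=f_j^{-1}(\xi_j)$. We treat the slabs $m=0,1,2,\dots$ in succession. Suppose
that for $t$ close to $m$ the coordinates have the form
$$
x_0=t+const,\qquad x_i=f_i^{-1}(\xi_i),\quad i=1,\dots,n-1,
\eqno(4.2)
$$
with all $f_i$ admissible for the slab $m$. Let $j\in\{1,\dots,n-1\}$ be congruent
to $m+1$ modulo $n-1$. Apply Lemma 2 to the metric $dt^2+a_j^2d\xi_j^2$, with
$f=f_j$ and $\delta=\delta_m$. Take $\gamma$ so small that $\hat f$ is admissible
for the slabs $m+1,\dots,m+n-1$. In the slab $m$ put
$$
x_0=Y+const,\qquad x_j=X,\qquad x_i=f_i^{-1}(\xi_i)\quad(i\ne0,j),
$$
with the constant matching (4.2). In these coordinates
$$
g=B^2dx_0^2+A^2dx_j^2+\sum_{i\ne0,j}\big(a_i(t)f_i'(x_i)\big)^2dx_i^2 .
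$$
By (3.1) and (4.1), the required estimate holds in the slab.

By (3.2) the new coordinates agree with (4.2) for $t$ close to $m$. For $t$ close
to $m+1$ they have the form (4.2) again, with $f_j$ replaced by $\hat f$. The
index $j$ is next used in the slab $m+n-1$, so every function stays admissible
until it is replaced, and the induction continues. The half-space $t\le0$ is
treated in the same way after reversing the signs of $t$ and $x_0$.

The resulting functions are smooth on all of ${\mathbb R}^n$. They map each slab
diffeomorphically onto $I_m\times{\mathbb R}^{n-1}$, where the $I_m$ are
consecutive closed intervals of length at least $1$. Hence they define a
diffeomorphism onto ${\mathbb R}^n$. \hfill$\Box$

\section{Chebyshev nets on almost hyperbolic spaces}

Take $a_j=e^t$ and a small constant error in Theorem 1. Multiplying all
coordinates by a constant close to $1$, we obtain

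\medskip
{\bf Corollary 1.} {\it For every $n\ge2$ and $\varepsilon>0$ the space $H^n$ has
smooth global orthogonal coordinates, ranging over ${\mathbb R}^n$, with}
$$
1-\varepsilon<\sum_i v_i^2<1 .
$$

So the condition (1.3), which every isometric immersion with flat normal bundle
imposes, can be met in all dimensions.

Coordinates are called Chebyshev coordinates if all coordinate vector fields have
unit length.

\medskip
{\bf Corollary 2.} {\it For every $n\ge2$ and $\varepsilon>0$ there is a smooth
function $u$ on $H^n$ with $|u|<\varepsilon$ such that the complete metric
$\hat g=e^{2u}g$ has global orthogonal coordinates satisfying (1.2) exactly. In
particular, $\hat g$ has smooth global Chebyshev coordinates, ranging over
${\mathbb R}^n$.}

\medskip
{\bf Proof.} Take coordinates from Theorem 1 with a sufficiently small constant
error and put $e^{-2u}=\sum v_i^2$. The fields $\sum\pm\partial/\partial x_i$ have
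unit length for $\hat g$. Any $n$ independent fields among them are the coordinate
fields of a system obtained from $(x_0,\dots,x_{n-1})$ by a linear
change. \hfill$\Box$

\medskip
Being bi-Lipschitz to $g$, the metric $\hat g$ has exponential volume growth,
satisfies a linear isoperimetric inequality and is Gromov hyperbolic. None of
these properties, therefore, is incompatible with Moore's coordinates (1.1),
(1.2). The same is true of any condition which is open with respect to uniform
bi-Lipschitz closeness to $g$.

\medskip
{\bf Remark 1.} For $n=2$ we get a smooth function
$\omega:{\mathbb R}^2\to(0,\pi)$ such that the metric
$$
dx^2+2\cos\omega\,dx\,dy+dy^2
$$
is complete and conformally equivalent to the disc. For comparison, the existence
theorems for global Chebyshev nets in \cite{BIM}, \cite{MM} assume a bound on the
total absolute curvature.

\medskip
{\bf Remark 2.} For $n=2$ the function $u$ cannot be uniformly small in $C^2$. The
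curvature of $\hat g$ is $-e^{-2u}(1+\Delta u)$. By the formula of Hazzidakis its
integral over any quadrilateral of the net is less than $2\pi$ in absolute value.
These quadrilaterals exhaust $H^2$, so $\inf\Delta u\le-1$.

\section{Concluding remarks}

The following questions are left open by our construction.

1. For $n\ge3$, can the function $u$ of Corollary 2 be uniformly small in $C^2$?
More generally, does some complete simply connected manifold of curvature at most
$-1$ carry smooth global Chebyshev coordinates? Our coordinates are built from
two-dimensional nets and give no information on this.

2. For $n=2$, Corollary 2 and Remark 2 show that the obstruction to a Chebyshev
net is unstable in $C^0$ and stable in $C^2$. Where does the change take place?

3. Can coordinates as in Corollary 1 be chosen to be the parameters of the lines
of curvature of an immersion with flat normal bundle? By Corollary 1, a negative
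solution of the problem of \cite{Bra}, \cite{DOV} must use more of the
Gauss--Codazzi equations than the inequality (1.3).

\end{document}
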